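\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Hs}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\Na}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Nash Calder\'on--Zygmund theorem]{A Nash Calder\'on--Zygmund theorem with analytic estimates and universal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14P20. Secondary 14P10, 41A30}
\keywords{Regularized distance, Nash function, semialgebraic Lipschitz function, partition of unity}

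\begin{abstract}
We prove that the distance $d$ from a nonempty closed semialgebraic set $W\subset\R^n$ is regularized by a single Nash function obeying the Calder\'on--Zygmund estimates of all orders, with constants independent of $W$. For each $\eps\in(0,1)$ there is a Nash function $f$ on $\R^n\setminus W$ with $(1-\eps)d\le f\le d$, $|\nabla f|\le1$ and $|D^\alpha f|\le C^{|\alpha|}\alpha!\,(\eps d)^{1-|\alpha|}$ for every $\alpha\ne0$, where $C$ depends only on $n$. The factorial and the power of $\eps$ are optimal. The same kind of approximation holds for every semialgebraic Lipschitz function. Two applications are given.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a nonempty closed subset of $\R^n$ and put $d(x)=d(x,W)$. By a classical theorem of Calder\'on and Zygmund (\cite{CZ}, \cite[Chapter VI]{St}), there is a $\mathcal C^\infty$-function $f$ on $\R^n\setminus W$ such that
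\begin{equation}\label{CZ}
A^{-1}d\le f\le Ad,\qquad |D^\alpha f|\le B_\alpha\, d^{\,1-|\alpha|}\quad(\alpha\in\N^n).
\end{equation}
One function serves all $\alpha$, and the constants do not depend on $W$.

When $W$ is semialgebraic, it is natural to ask for a Nash function $f$, that is, a semialgebraic analytic one. Kocel-Cynk, Paw\l ucki and A.~Valette \cite{KPV} constructed, for each $p$, a Nash function satisfying \eqref{CZ} for $|\alpha|\le p$. Their function depends on $p$, and their constants depend on $p$ and $W$. The last step of their proof is the Efroymson--Shiota approximation theorem \cite{Ef,Sh}, which controls finitely many derivatives at a time. Nguyen, A.~Valette and G.~Valette \cite{NVV}, continuing work of Fischer \cite{Fi}, have since obtained smooth definable approximations of Lipschitz maps with almost the same Lipschitz constant; their estimates concern the first derivative. We show that the classical theorem holds in full in the Nash category, with bounds of analytic type.

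\begin{thm}\label{main}
For each $n$ there is a constant $C=C(n)$ with the following property. For every nonempty closed semialgebraic set $W\subset\R^n$ and every $\eps\in(0,1)$, there is a Nash function $f:\R^n\setminus W\to(0,\infty)$ such that
\begin{equation}\label{m1}
(1-\eps)\,d\le f\le d,\qquad |\nabla f|\le 1,
\end{equation}
and
\begin{equation}\label{m2}
|D^\alpha f|\le C^{|\alpha|}\,\alpha!\,(\eps d)^{1-|\alpha|}\qquad\text{for all }\alpha\in\N^n\setminus\{0\}.
\end{equation}
\end{thm}

Neither the factorial nor the power of $\eps$ can be improved (see Section 6). Theorem \ref{main} comes from the following approximation theorem, which strengthens \cite[Theorem 1.3]{KPV} in the semialgebraic case.

\begin{thm}\label{approx}
For each $n$ there is a constant $C=C(n)$ with the following property. Let $0<\eps\le1$, let $\rho:\R^n\to[0,\infty)$ be semialgebraic and $\eps$-Lipschitz, and let $g:\R^n\to\R$ be semialgebraic and $L$-Lipschitz. Then there is a Nash function $f$ on $\varOmega=\{\rho>0\}$ such that
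\[
|f-g|\le L\rho,\qquad|\nabla f|\le(1+\eps)L,\qquad
|D^\alpha f|\le C^{|\alpha|}\alpha!\,L\rho^{1-|\alpha|}\quad(\alpha\ne0).
\]
\end{thm}

To deduce Theorem \ref{main}, apply Theorem \ref{approx} to $g=d$ and $\rho=\eps d/2$, with $\eps/2$ in place of $\eps$, and divide the resulting function by $1+\eps/2$.

As in \cite{KPV}, the main work is the construction of a partition of unity. Nash functions cannot be cut off, so we move their argument instead. We construct finitely many Nash maps $r_i(x,t)$, where $t>0$ is a scale, which avoid the complex singularities of $g$ in a complex neighbourhood of fixed size. The functions $g\circ r_i$ are then globally defined, and we average them with Nash weights. The Efroymson--Shiota theorem is not used.

Several ingredients have antecedents. Lipschitz decompositions with constants depending only on the dimension go back to Kurdyka \cite{Ku} (see also \cite{KP,Pa}), and ordered families of Lipschitz graphs are used by G.~Valette \cite{Va}. Root-free discs and annuli, and uniform bounds obtained from omitted values, are central to the complex cells of Binyamini and Novikov \cite{BN}. Smoothing by square roots is a device of Mostowski \cite{Mo}. The implicit equation for the scale in Section 4 follows Lieberman \cite{Li}.

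Throughout, a constant is \emph{universal} if it depends only on $n$. Unless they are specified, $c$ and $C$ are positive universal constants which may change from line to line. Semialgebraic functions are not assumed continuous. We use the basic facts of semialgebraic geometry from \cite{BCR}.

\section{Lipschitz bands}

Given a \emph{direction} $j\in\{1,\dots,n\}$, we write $x=(x',x_j)$ with $x'\in\R^{n-1}$. We need the following theorem (\cite{Ku}, \cite{KP}): \emph{every semialgebraic subset of $\R^m$ is a finite union of semialgebraic sets, in each of which any two points $y,y'$ are joined by a semialgebraic arc of length at most $C(m)|y-y'|$.} The next lemma is a standard consequence.

\begin{lem}\label{graphs}
There is a universal $\lambda\ge1$ such that every nowhere dense semialgebraic set $Z\subset\R^n$ is covered by finitely many graphs $\{x_j=\xi(x')\}$, in various directions $j$, of semialgebraic $\lambda$-Lipschitz functions $\xi:\R^{n-1}\to\R$.
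\end{lem}

\begin{proof}
We may assume that $Z$ is a $\mathcal C^1$-submanifold. Let $Z^j$ be the set of $x\in Z$ such that $|v_j|\le\sqrt n\,|v'|$ for all $v\in T_xZ$. These sets cover $Z$, since a unit normal vector has a coordinate of modulus at least $1/\sqrt n$. The set $Z^j$ contains no segment in the direction $j$, so it is a finite union of graphs of continuous semialgebraic functions $\xi$. We may assume that their domains have the arc property above. Lifting arcs to $Z^j$ shows that each $\xi$ is Lipschitz with a universal constant $\lambda$. Extend it by McShane's formula $\inf_y(\xi(y)+\lambda|x'-y|)$.
\end{proof}

If $\varGamma$ is such a graph, then
\begin{equation}\label{vert}
|x_j-\xi(x')|\le2\lambda\,d(x,\varGamma).
\end{equation}

\begin{lem}\label{trunc}
Let $m\ge1$, $A>0$, and let $\mu_1,\dots,\mu_N\ge0$ be semialgebraic functions on $\R^m$. There is a nonempty closed nowhere dense semialgebraic set $Z'\subset\R^m$ such that all the functions $\hat\mu_q=\min(\mu_q,A\,d(\cdot,Z'))$ are $A\sqrt m$-Lipschitz.
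\end{lem}

\begin{proof}
Choose $Z'$ so that, on each component of $\R^m\setminus Z'$, each $\mu_q$ is $\mathcal C^1$ and each inequality $|\partial_k\mu_q|>A$ holds everywhere or nowhere. Suppose it holds on a component, for some $k$. Moving parallel to the $k$-th axis in the direction in which $\mu_q$ decreases, we get $\mu_q\ge A\,d(\cdot,Z')$ on that component. Otherwise $|\nabla\mu_q|\le A\sqrt m$ there. In both cases $\hat\mu_q$ is locally $A\sqrt m$-Lipschitz off $Z'$. This gives the required inequality for the endpoints of a segment missing $Z'$. For a segment meeting $Z'$, use $0\le\hat\mu_q\le A\,d(\cdot,Z')$.
\end{proof}

For $m=0$ we take $Z'=\emptyset$, $d(\cdot,Z')=+\infty$ and $\hat\mu_q=\mu_q$.

\begin{defn}\label{band}
A \emph{band} in the direction $j$ is a set
\[
B=\{x\in\R^n:\ a(x')<\sigma\,(x_j-\xi(x'))<b(x')\},
\]
given with a sign $\sigma=\pm1$ and semialgebraic functions $\xi,a,b$ on $\R^{n-1}$, where $a,b\ge0$. When $n=1$ we allow $b=+\infty$. The functions $\xi+\sigma a$ and (if $b$ is finite) $\xi+\sigma b$ are the \emph{walls} of $B$.

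Let $P$ be a real polynomial of degree $N\ge1$ in which every monomial $x_j^N$ occurs. Let $\mu_1(x')\le\dots\le\mu_N(x')$ be the moduli of the complex roots of $w\mapsto P(x',\xi(x')+w)$. The band $B$ is \emph{$P$-free} if there is $q_B\in\{0,\dots,N\}$ such that, wherever $a<b$,
\[
\mu_q\le a/100\quad(q\le q_B),\qquad \mu_q\ge100\,b\quad(q>q_B).
\]
\end{defn}

\begin{prop}\label{bands}
For every such $P$ there are finitely many $P$-free bands whose union is dense in $\R^n$ and whose functions $\xi,a,b$ (when finite) are Lipschitz with a universal constant.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. The set
\[
Z_0=\{x\in\R^n:\ P(x+\mathrm i se_j)=0\text{ for some $j$ and some }s\in\R\}
\]
is nonempty, semialgebraic and nowhere dense. Put $\gamma=1/(500\lambda^2)$ and $A=100/\gamma$.

\emph{Bands of the first kind.} Cover $Z_0$ by graphs as in Lemma \ref{graphs}, and let $x_j=\xi(x')$ be one of them. Apply Lemma \ref{trunc} to the corresponding moduli $\mu_1,\dots,\mu_N$, and put also $\hat\mu_0=0$ and $\hat\mu_{N+1}=A\,d(\cdot,Z')$. For $0\le q\le N$ and $\sigma=\pm1$ take the band with
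\[
a=100\,\hat\mu_q,\qquad b=\hat\mu_{q+1}/100 .
\]
It is $P$-free with $q_B=q$. Indeed, where $a<b$ we have $\hat\mu_q<\hat\mu_{N+1}$, so that $\hat\mu_q=\mu_q$ if $q\ge1$; and $\mu_{q+1}\ge\hat\mu_{q+1}$ if $q<N$.

Fix a finite set of numbers $\nu$ which is $\gamma/100$-dense in $[1/100,100]$. Let $Z_1$ be the union, over all the above $\xi$, of the cylinder $\{x'\in Z'\}$ and of the graphs of $\xi\pm\nu\hat\mu_q$ $(1\le q\le N)$. This is a nowhere dense semialgebraic set. We claim that if $y=|x_j-\xi(x')|>0$ and $x$ lies in no band attached to $\xi$, then
\begin{equation}\label{close}
d(x,Z_1)\le\gamma y .
\end{equation}
If $y\ge\hat\mu_{N+1}/100$, then $d(x',Z')\le\gamma y$. Otherwise let $q\ge0$ be the least index with $y<\hat\mu_{q+1}/100$. Then $y\le100\hat\mu_q$, whence $q\ge1$ and $y\ge\hat\mu_q/100$. So $|y-\nu\hat\mu_q|\le\gamma\hat\mu_q/100\le\gamma y$ for some $\nu$. This proves \eqref{close}.

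\emph{Bands of the second kind.} Cover $Z_1$ by graphs as in Lemma \ref{graphs}. For each of them, say $x_j=\xi(x')$, and for $\sigma=\pm1$, take the band with
\[
a=0,\qquad b(x')=d\big((x',\xi(x')),Z_0\big)/100 .
\]
If $P(x',\xi(x')+w)=0$, then $(x',\xi(x')+\re w)\in Z_0$, so $|w|\ge100\,b(x')$. Thus this band is $P$-free with $q_B=0$.

All the Lipschitz constants are universal. To prove density, let $x$ lie on no graph of the two coverings and in no band of the first kind. Then $d(x,Z_0)>0$, and \eqref{vert} and \eqref{close} give $d(x,Z_1)\le2\lambda\gamma\,d(x,Z_0)$. By \eqref{vert} again, some graph of the second covering satisfies
\[
0<y:=|x_j-\xi(x')|\le4\lambda^2\gamma\,d(x,Z_0)<d(x,Z_0)/101 .
\]
Hence $100\,b(x')\ge d(x,Z_0)-y>100\,y$, and $x$ lies in a band of the second kind.
\end{proof}

\section{A Nash partition of unity}

Let $\Hs=\R^n\times(0,\infty)$, with points $(x,t)$. For $0<c\le1/2$ consider the convex \emph{tube}
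\[
\T_c=\{\zeta=(z,\tau)\in\C^n\times\C:\ |\im\zeta|<c\re\tau\}.
\]
For $\zeta\in\T_c$ we always write $\zeta_0=\re\zeta=(x,t)$. Let $\Na_c$ be the algebra of Nash functions on $\Hs$ which extend holomorphically to $\T_c$. The extension is denoted by the same letter. Algebraic identities between such functions pass from $\Hs$ to $\T_c$. For $F:\Hs\to\R^k$ put
\[
\langle F\rangle=(t^2+F_1^2+\dots+F_k^2)^{1/2}.
\]

\begin{defn}
A map $F$ with components in $\Na_c$ is \emph{$(c,M)$-controlled} if $\|DF\|\le M$ on $\T_c$. A map $r:\Hs\to\R^n$ is \emph{$(c,M)$-adapted} to a semialgebraic function $h:\R^n\to\R$ if $h\circ r\in\Na_c$ and, on $\T_c$,
\begin{enumerate}
\item[(a)] $h\circ r$ vanishes identically or nowhere;
\item[(b)] $|h\circ r|\le2\sup|h|$ and $|\nabla(h\circ r)|\le M\Lip h$.
\end{enumerate}
The right-hand sides in (b) may be infinite. We omit $(c,M)$ when both constants are universal.
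\end{defn}

Our aim in this section is the following theorem. Its constants depend neither on the family $\G$ nor on the number of maps.

\begin{thm}\label{pu}
For each $n\ge0$ there are universal $c$ and $M\ge1$ with the following property. For every finite family $\G$ of semialgebraic functions on $\R^n$, there are finitely many maps $r_i:\Hs\to\R^n$ and functions $\omega_i:\Hs\to[0,1]$ such that
\begin{enumerate}
\item[(i)] each $r_i$ is $(c,M)$-controlled and $(c,M)$-adapted to every $h\in\G$;
\item[(ii)] $\omega_i\in\Na_c$, $\sum_i\omega_i=1$ and, with $\delta_i=\langle r_i-x\rangle$,
\begin{equation}\label{moment}
\sum_i|\omega_i(\zeta)|\Big(\frac{\delta_i(\zeta_0)}{t}\Big)^3\le M\qquad(\zeta\in\T_c).
\end{equation}
\end{enumerate}
\end{thm}

We begin with five lemmas. We shall often use that a controlled map satisfies
\begin{equation}\label{osc}
|F(\zeta)-F(\zeta_0)|\le Cc\,t\quad\text{on }\T_c
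\end{equation}
for all small $c$, with $C$ independent of $c$. So the left-hand side is at most any prescribed universal multiple of $t$ after a universal shrinking of the tube.

\begin{lem}\label{elem}
{\rm(a)} Let $F\in\Na_c$. If $|F|\le C$ on $\T_c$, then $|\nabla F|\le C'/t$ on $\T_{c/2}$, with $C'$ universal. If $|F(\zeta)-g(x)|\le Ct$ on $\T_c$ for a $1$-Lipschitz function $g$, then $F$ is controlled.

{\rm(b)} If $F$ is controlled, then so is $\langle F\rangle$, and $|\langle F\rangle(\zeta)/\langle F\rangle(\zeta_0)-1|\le Cc$ on $\T_c$ for all small $c$.
\end{lem}

\begin{proof}
(a) For $\zeta\in\T_{c/2}$, apply Cauchy's inequalities to $F$, or to $F-g(x)$, on the ball with centre $\zeta$ and radius $ct/4$. This ball lies in $\T_c$.

(b) Put $V=(F,\tau)$. On a small tube, $|V(\zeta)-V(\zeta_0)|\le t/10\le|V(\zeta_0)|/10$. So $\sum V_k(\zeta)^2$ differs from $|V(\zeta_0)|^2$ by at most $|V(\zeta_0)|^2/4$. Its principal square root is therefore holomorphic, with bounded gradient $\sum V_k\nabla V_k/\langle F\rangle$. The last assertion follows from \eqref{osc} and $\langle F\rangle(\zeta_0)\ge t$.
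\end{proof}

\begin{lem}\label{schottky}
There is an absolute constant $\theta\in(0,1)$ such that, for any $c\le1/2$, the following holds. If $F\in\Na_c$ omits the values $2$ and $3$ on $\T_c$, and $|F|\le1$ on $\Hs$, then $|F|\le2$ on $\T_{\theta c}$.
\end{lem}

\begin{proof}
Let $\zeta\in\T_{\theta c}$ be non-real, and put $e=\im\zeta/|\im\zeta|$. The function $\varphi(w)=F(\zeta_0+\frac12ctwe)$ is holomorphic for $|w|<1$, omits $2$ and $3$, and $|\varphi(0)|\le1$. By Schottky's theorem \cite[Chapter XII]{Co}, $|\varphi|\le S$ for $|w|\le1/2$, with an absolute constant $S$. The Schwarz lemma gives $|\varphi(w)-\varphi(0)|\le2(S+1)|w|$ there. The point $\zeta$ corresponds to some $|w|<2\theta$, so $\theta=1/(4S+4)$ will do.
\end{proof}

\begin{lem}\label{disc}
For every finite family $\G$ of semialgebraic functions on $\R^n$, $n\ge1$, there is a nonconstant real polynomial $P$ with the following property. If $r:\Hs\to\R^n$ is $(c,M)$-controlled and $P\circ r$ has no zero in $\T_c$, then $r$ is $(\theta c,2nM)$-adapted to every $h\in\G$.
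\end{lem}

\begin{proof}
First enlarge $\G$ by the partial derivatives of its Lipschitz members, set equal to $0$ where they do not exist. Then, for each bounded $h\not\equiv0$ of the enlarged family, add $h/\sup|h|-2$ and $h/\sup|h|-3$.

For each $h$ of the resulting family choose a nonzero square-free polynomial $Q(x,y)$, divisible by $y$, which vanishes on the graph of $h$. Take $P\neq0$ nonconstant, vanishing at the discontinuities of every $h$, and divisible by the leading coefficient and the discriminant of every $Q$ with respect to $y$. Over $\{P\ne0\}\subset\C^n$ the set $\{Q=0\}$ is an unramified covering. In particular, $h$ is Nash on $\R^n\cap\{P\ne0\}$.

Since $\T_c$ is convex, the pull-back of this covering by $r$ consists of disjoint graphs of holomorphic functions, one of which is $0$. The continuous function $h\circ r$ agrees with one of them on the connected set $\Hs$. Thus $h\circ r\in\Na_c$, and it vanishes identically or nowhere. Lemma \ref{schottky} now gives $|h\circ r|\le2\sup|h|$ on $\T_{\theta c}$, for the bounded members of $\G$ and for the added partial derivatives. The gradient bound follows from the identity $\nabla(h\circ r)=\sum_k(\partial_kh\circ r)\nabla r^k$, where the $r^k$ are the components of $r$.
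\end{proof}

\begin{lem}\label{retract}
Let $s$ and $a$ be controlled functions, with $a\ge0$ on $\Hs$. Let $b$ be either $+\infty$ or a controlled function which satisfies $b>a$ on $\Hs$, and $b\ne0$, $|a|\le2|b|$ on $\T_c$. Then there is a controlled function $y$ such that
\[
y\neq0,\qquad |a|/14\le|y|\le|b|
\]
on a universal tube, and $|y-s|\le4t$ at the points of $\Hs$ where $a<s<b$.
\end{lem}

\begin{proof}
For controlled functions $F,G$, the function $F\vee G=\frac12(F+G+\langle F-G\rangle)+t$ is controlled, and on $\Hs$
\[
\max(F,G)+t\le F\vee G\le\max(F,G)+2t .
\]
Put $m=s\vee a$. On a tube where $a$ and $m$ differ from their values at $\zeta_0$ by at most $t/2$, we have $|m|\ge\max(|a|,t/2)$. If $b=+\infty$, take $y=m$.

Otherwise put $e=m\vee b$ and $y=mb/e$. Shrink the tube so that $b$ and $e$ also differ from their values at $\zeta_0$ by at most $t/2$. Then
\[
\max(|m|,|b|)\le|e|\le\max(|m|,|b|)+3t\le7\max(|m|,|b|).
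\]
Hence $\frac17\min(|m|,|b|)\le|y|\le|b|$, which gives the stated inequalities. The gradient of $y$ is bounded because $|m/e|\le1$ and $|b/e|\le1$.

Finally, at a real point where $a<s<b$ we have $0\le m-s\le2t$ and $0\le e-b\le4t$. So $0\le m-y=m(e-b)/e\le4t$, and $|y-s|\le4t$.
\end{proof}

Put $\chi(s)=\frac12(1+s/\sqrt{1+s^2})$. This function increases from $0$ to $1$ on $\R$.

\begin{lem}\label{tele}
Let $F_1,\dots,F_k$ be controlled functions with $F_1\le\dots\le F_k$ on $\Hs$. Assume that, on $\T_c$,
\begin{equation}\label{chord}
\sum_{l=l_1}^{l_2-1}|F_{l+1}-F_l|\le4\,|F_{l_2}-F_{l_1}|\qquad(1\le l_1<l_2\le k).
\end{equation}
Put $\chi_0=0$, $\chi_l=\chi(F_l/t)$ for $1\le l\le k$, and $\chi_{k+1}=1$. Then the $\chi_l$ are holomorphic on a universal tube, and $\sum_{l=0}^k|\chi_{l+1}-\chi_l|\le C$ there, with $C$ independent of $k$.
\end{lem}

\begin{proof}
Holomorphy follows from $\chi_l=\frac12(1+F_l/\langle F_l\rangle)$. Fix $\zeta$, and put $v_l=F_l(\zeta)/t$, $s_l=F_l(\zeta_0)/t$ and $\kappa=\tau/t$. On a small tube, $|v_l-s_l|\le1/10$ and $|\im\kappa|\le1/10$, while $\re\kappa=1$. We have $\chi_l(\zeta)=X(v_l)$, where
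\[
X(v)=\tfrac12\big(1+v(v^2+\kappa^2)^{-1/2}\big),\qquad X'(v)=\tfrac12\kappa^2(v^2+\kappa^2)^{-3/2}.
\]
In the strip $|\im v|\le1/10$ we have $\re(v^2+\kappa^2)\ge\frac12(1+(\re v)^2)$. So $|X|\le C$ and $|X'(v)|\le C(1+|\re v|)^{-3}$ there.

Let $\varGamma$ be the polygonal line with vertices $v_1,\dots,v_k$; it lies in the strip. For $q\in\mathbb Z$, we bound the length of its part in the rectangle $q\le\re v\le q+1$. The sides with $s_l,s_{l+1}\in[q-1,q+2]$ are consecutive, so by \eqref{chord} their total length is at most $4(3+1/5)$. Any other side meeting the rectangle has $s_l<q-1\le s_{l+1}$ or $s_l\le q+2<s_{l+1}$. There are at most two such sides, and each contributes at most $2$. The length is thus at most $17$, and
\[
\sum_{l=1}^{k-1}|X(v_{l+1})-X(v_l)|\le\int_\varGamma|X'(v)|\,|dv|\le C\sum_{q\in\mathbb Z}(1+|q|)^{-3}.
\]
The terms $l=0$ and $l=k$ are bounded because $X$ is.
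\end{proof}

\begin{proof}[Proof of Theorem \ref{pu}]
We use induction on $n$. For $n=0$ take one index and $\omega_1=1$. Let $n\ge1$, and let $P$ be given by Lemma \ref{disc}, of degree $N$. The statement is invariant under orthogonal changes of coordinates, so we may assume that every $x_j^N$ occurs in $P$. Fix bands as in Proposition \ref{bands}.

We shall construct finitely many controlled maps $r$ adapted to all $h\in\G$, called \emph{nodes}. Each node will carry a weight $\psi\in\Na_c$, nonnegative on $\Hs$, so that
\begin{equation}\label{weights}
\sum|\psi|\le C\ \text{ on }\T_c,\qquad\sum_{|r-x|\le Ct}\psi\ge\frac1C\ \text{ on }\Hs.
\end{equation}
This is enough. Indeed, put $\delta=\langle r-x\rangle$ and $S=\sum\psi\,(t/\delta)^3$. By Lemma \ref{elem}(b), $|\tau/\delta(\zeta)|\le Ct/\delta(\zeta_0)\le C$ on a universal tube, so $|S|\le C$ there. Also $S\ge1/C$ on $\Hs$. By Lemma \ref{elem}(a), $|S|\ge1/(2C)$ on a smaller universal tube. The functions $\omega=\psi\,(t/\delta)^3/S$ then satisfy (ii).

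The construction is made separately for each direction in which there is a band. We describe it for the direction $n$.

\smallskip
\emph{Step 1: the base.} Arrange the walls of all the bands of this direction pointwise in increasing order, as $\eta_1\le\dots\le\eta_k$. These are semialgebraic functions with a universal Lipschitz constant. Put $\eta_0=-\infty$ and $\eta_{k+1}=+\infty$. For each band $B$, number the roots $w_1(x'),\dots,w_N(x')$ of $P(x',\xi(x')+w)$ semialgebraically so that $|w_q|=\mu_q$. For $0\le l\le k$ let
\[
D_{B,l}=\{x':\ \emptyset\ne\{x'\}\times(\eta_l(x'),\eta_{l+1}(x'))\subset B\}.
\]
Let $\G'$ be the finite family of the following functions on $\R^{n-1}$, where a quotient with zero denominator is read as $0$:
\begin{enumerate}
\item $\eta_l$ and $h(x',\eta_l(x'))$, for $1\le l\le k$ and $h\in\G$;
\item the characteristic functions of the sets $D_{B,l}$;
\item for each band, the functions $\xi,a,b$ (when finite) and the real and imaginary parts of the $w_q$;
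\item for each band, the real and imaginary parts of $a/b$, of $w_q/a$ for $q\le q_B$ and of $b/w_q$ for $q>q_B$, all set equal to $0$ outside $\{a<b\}$;
\item the quotients $\sum_{l=l_1}^{l_2-1}\pm(\eta_{l+1}-\eta_l)/(\eta_{l_2}-\eta_{l_1})$, for $1\le l_1<l_2\le k$ and all choices of signs.
\end{enumerate}
Let $r_i'$ and $\omega_i'$ be given by the induction hypothesis for $\G'$. We regard them as functions of $(x,t)$ independent of $x_n$. Fix $i$, and write $\tilde H=H\circ r_i'$ for a function $H$ on $\R^{n-1}$, and also for its holomorphic extension. For complex-valued $H$, we extend the real and imaginary parts separately.

\smallskip
\emph{Step 2: the nodes.} To each pair $(i,l)$ with $1\le l\le k$ we attach the \emph{wall node} $(r_i',\tilde\eta_l)$. By (1), it is controlled and adapted to all $h\in\G$.

By (2), the image of $r_i'$ is either contained in $D_{B,l}$ or disjoint from it, because $\Hs$ is connected. If $0\le l\le k$ and the image is contained in $D_{B,l}$ for some $B$, we choose one such $B$ and attach to $(i,l)$ a \emph{band node} as follows.

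We have $0\le\tilde a<\tilde b$ on $\Hs$, so $\tilde b$ has no zero in the tube. The quotient $a/b$ in (4) is bounded by $1$, and the other quotients in (4) are bounded by $1/100$. By adaptedness, their extensions are bounded by $2$ and $4/100$ respectively. Hence, on the tube,
\begin{equation}\label{roots}
|\tilde a|\le2|\tilde b|,\qquad|\tilde w_q|\le|\tilde a|/25\ \ (q\le q_B),\qquad|\tilde w_q|\ge25|\tilde b|\ \ (q>q_B).
\end{equation}
Apply Lemma \ref{retract} to $s=\sigma(x_n-\tilde\xi)$, $\tilde a$ and $\tilde b$, and put
\[
r=(r_i',\ \tilde\xi+\sigma y).
\]
This map is controlled. The function $P\circ r$ is a nonzero constant multiple of $\prod_q(\sigma y-\tilde w_q)$. By \eqref{roots} and Lemma \ref{retract}, $|y|\ne|\tilde w_q|$ at every point of a universal tube, so $P\circ r$ has no zero there. By Lemma \ref{disc}, $r$ is adapted to all $h\in\G$. Moreover, its last coordinate is within $4t$ of $x_n$ at each real point where $\tilde\eta_l<x_n<\tilde\eta_{l+1}$.

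\smallskip
\emph{Step 3: the weights.} Put $F_l=\tilde\eta_l-x_n$. The quotients in (5) are bounded by $1$, so on the tube
\[
\Big|\sum_{l=l_1}^{l_2-1}\pm(F_{l+1}-F_l)\Big|\le2\,|F_{l_2}-F_{l_1}|
\]
for all choices of signs. Choosing the signs according to the real parts of the terms, and then according to their imaginary parts, we obtain \eqref{chord}. With the notation of Lemma \ref{tele}, give each node attached to $(i,l)$ the weight
\[
\psi=\omega_i'\,(\chi_{l+1}-\chi_l).
\]
There are at most $n$ directions, and at most two nodes for each pair $(i,l)$. So the first inequality in \eqref{weights} follows from Lemma \ref{tele} and the bound $\sum_i|\omega_i'|\le C$.

\smallskip
\emph{Step 4: the lower bound.} Fix $(x,t)\in\Hs$. The point $x$ lies in the closure of some band $B=\{\beta_1(x')<x_j<\beta_2(x')\}$, and we may assume that $j=n$. Let $M'$ be the constant of the theorem in dimension $n-1$. By \eqref{moment}, the indices $i$ with $|r_i'-x'|\le2M't$ have $\sum\omega_i'\ge1/2$. Fix such an $i$. As the walls are Lipschitz, there is a universal $R\ge1$ with
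\[
\tilde\beta_1-Rt\le x_n\le\tilde\beta_2+Rt .
\]

Suppose first that $|F_{l_0}|\le Rt$ for some $1\le l_0\le k$. Let $l_1\le k$ be the largest index with $F_{l_1}\le F_{l_0}+t$. The wall nodes attached to $(i,l)$, $l_0\le l\le l_1$, are within $Ct$ of $x$. Their total weight is
\[
\omega_i'(\chi_{l_1+1}-\chi_{l_0})\ge\omega_i'\min_{|s|\le R}\big(\chi(s+1)-\chi(s)\big).
\]

Suppose now that $|F_l|>Rt$ for all $l$. Each of $\tilde\beta_1,\tilde\beta_2$ is infinite or is one of the numbers $\tilde\eta_l$, so $\tilde\beta_1<x_n<\tilde\beta_2$. If $\tilde\eta_l<x_n<\tilde\eta_{l+1}$, it follows that $r_i'(x',t)\in D_{B,l}$. Thus $(i,l)$ has a band node. This node is within $Ct$ of $x$, and its weight is at least $\omega_i'(\chi(1)-\chi(-1))$.

Summing over $i$ gives the second inequality in \eqref{weights}.
\end{proof}

\section{Proof of Theorem \ref{approx}}

We may assume that $L=1$. It suffices to find universal $\eps_0,c,C$ and, for $\eps\le\eps_0$, a Nash function $f$ on $\varOmega$ such that $|\nabla f|\le1+C\eps$ and, for each $x\in\varOmega$, $f$ extends holomorphically to the complex ball $|z-x|<c\rho(x)$ with
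\begin{equation}\label{goal}
|f(z)-g(x)|\le C\rho(x).
\end{equation}
Indeed, we then apply this statement to $\rho/C_1$ and $\eps/C_1$, where $C_1=\max(C,1/\eps_0)$, and use Cauchy's inequalities. Below, $\eps_0\le1/2$ is as small as needed, and no constant depends on $\eps$.

Let $E=\{w\in\eps^2\mathbb Z^n:\ \|w\|_\infty\le1/\eps\}$. For $w\in E$ the function $g_w(x)=g(x+\rho(x)w)$ is semialgebraic and $(1+\sqrt n)$-Lipschitz. Apply Theorem \ref{pu} to $\rho$ and all the $g_w$, and put
\[
\rho_i=\rho\circ r_i,\qquad r_{iw}=r_i+\rho_iw,\qquad\delta_{iw}=\langle r_{iw}-x\rangle .
\]
Since $|\nabla\rho_i|\le M\eps$, the maps $r_{iw}$ are controlled. So are the functions $\delta_{iw}$ and $g\circ r_{iw}=g_w\circ r_i$. Define
\[
u_i=\frac{\sum_{w\in E}\delta_{iw}^{-n-3}\,g\circ r_{iw}}{\sum_{w\in E}\delta_{iw}^{-n-3}},\qquad
u=\sum_i\omega_iu_i,\qquad v=\sum_i\omega_i\rho_i .
\]
The function $u(x,t)$ will approximate $g$ at scale $t$. The averaging over $E$ is needed only for the sharp bound on the gradient. The function $v$ will select the scale.

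\smallskip
\emph{Step 1: complex estimates.} By \eqref{osc}, $|\rho_i(\zeta)-\rho(x)|\le C\eps\,\delta_i(\zeta_0)$. Hence \eqref{moment} and Lemma \ref{elem}(a), applied to $v/\eps$, give
\begin{equation}\label{v}
|v(\zeta)-\rho(x)|\le C\eps t,\qquad|\nabla v|\le C\eps\qquad\text{on }\T_c .
\end{equation}

Similarly, $|g\circ r_{iw}(\zeta)-g(x)|\le C\delta_{iw}(\zeta_0)$. By Lemma \ref{elem}(b), on a universal tube each $\delta_{iw}^{-n-3}$ differs from its value at $\zeta_0$ by at most half of that value. So $u_i\in\Na_c$ and
\[
|u_i(\zeta)-g(x)|\le C\,\frac{\sum_w\delta_{iw}^{-n-2}}{\sum_w\delta_{iw}^{-n-3}},
\]
with the right-hand side evaluated at $\zeta_0$. We claim that the last quotient is at most $C\delta_i$.

Let $\nu(s)$ be the number of $w\in E$ with $\rho_i\|w\|_\infty\le s$. Since $E$ is a cube in a lattice, $\nu(\kappa s)\le(3\kappa)^n\nu(s)$ for $\kappa\ge1$ and $s>0$. The triangle inequality gives
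\[
|\delta_{iw}-\delta_i|\le\rho_i|w|\le\delta_{iw}+\delta_i .
\]
So the denominator is at least $c\,\nu(\delta_i)\delta_i^{-n-3}$. In the numerator, the terms with $\delta_{iw}\le\delta_i$ sum to at most $\delta_i$ times the denominator. For $k\ge0$, there are at most $\nu(2^{k+2}\delta_i)$ terms with $2^k\delta_i<\delta_{iw}\le2^{k+1}\delta_i$, and they contribute at most $C4^{-k}\nu(\delta_i)\delta_i^{-n-2}$. Summing over $k$ proves the claim. Thus
\begin{equation}\label{ui}
|u_i(\zeta)-g(x)|\le C\delta_i(\zeta_0),
\end{equation}
and, by \eqref{moment} and Lemma \ref{elem}(a),
\begin{equation}\label{u}
|u(\zeta)-g(x)|\le Ct,\qquad|\nabla u|\le C,\qquad\|D^2u\|\le C/t\qquad\text{on }\T_c .
\end{equation}

\smallskip
\emph{Step 2: comparison with a convolution.} Put $K(q)=(1+|q|^2)^{-(n+3)/2}$ for $q\in\R^n$, and
\[
U(x,t)=\int g(x+tq)K(q)\,dq\Big/\int K(q)\,dq .
\]
Then $|U-g|\le Ct$, $|\nabla_xU|\le1$ and $\|D_x^2U\|\le C/t$. We claim that
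\begin{equation}\label{uU}
|u-U|\le C\eps^2t\qquad\text{whenever }\ t/2\le\rho(x)\le2t .
\end{equation}
By \eqref{moment}, it suffices to prove $|u_i-U|\le C\eps^2t\,(\delta_i/t)^3$ at such a point. If $\delta_i>t/(8\eps)$, this follows from \eqref{ui}.

Let $\delta_i\le t/(8\eps)$. Then $|\rho_i-\rho(x)|\le t/8$, so $3/8\le\rho_i/t\le3$. The points $q_w=(r_{iw}-x)/t$ belong to a translate of the lattice $\varDelta\mathbb Z^n$, where $\varDelta=\eps^2\rho_i/t\le3\eps^2$. Since $|q_0|\le1/(8\eps)$, they include all the points of this translate in the ball $|q|\le1/(4\eps)$. With $G(q)=(g(x+tq)-g(x))/t$ we have
\[
\frac{u_i-g(x)}t=\frac{\sum_wG(q_w)K(q_w)}{\sum_wK(q_w)},\qquad\frac{U-g(x)}t=\frac{\int GK}{\int K}.
\]
Let $\varPhi$ be $K$ or $GK$. On the unit ball around $q$, both $|\varPhi|$ and the Lipschitz constant of $\varPhi$ are at most $C(1+|q|)^{-n-2}$. Therefore
\[
\Big|\varDelta^n\sum_w\varPhi(q_w)-\int\varPhi\Big|\le C\varDelta+C\int_{|q|\ge c/\eps}|q|^{-n-2}\,dq\le C\eps^2 .
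\]
For small $\eps_0$ this gives $|u_i-U|\le C\eps^2t$, and \eqref{uU} is proved.

Now let $\frac34\rho(x)\le t\le\frac54\rho(x)$, and let $e\in\R^n$ be a unit vector. Then \eqref{uU} holds at $(x,t)$ and at $(x+\eps te,t)$. Taylor's formula and the bounds on the second derivatives give $\eps t\,|\partial_e(u-U)(x,t)|\le C\eps^2t$. Consequently
\begin{equation}\label{grad}
|\nabla_xu(x,t)|\le1+C\eps\qquad\text{whenever }\ \tfrac34\rho(x)\le t\le\tfrac54\rho(x).
\end{equation}

\smallskip
\emph{Step 3: choice of the scale.} Fix $c$ for which \eqref{v} and \eqref{u} hold. Let $x_0\in\varOmega$ and $t_0=\rho(x_0)$. The set
\[
\{|z-x_0|<ct_0/4\}\times\{|\tau-t_0|\le ct_0/4\}
\]
lies in $\T_c$. On it, \eqref{v} gives $|v-t_0|\le C\eps t_0$ and $|\partial_\tau v|\le C\eps$. So, for small $\eps_0$, the map $\tau\mapsto v(z,\tau)$ sends the disc $|\tau-t_0|\le ct_0/4$ into itself and is $\frac12$-Lipschitz. Its fixed point $T(z)$ is the uniform limit of the iterates of $t_0$. Hence $T$ is holomorphic, and real for real $z$.

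For real $x$ the function $t\mapsto t-v(x,t)$ is strictly increasing on $(0,\infty)$. The local solutions therefore agree, and $T(x)$ is the unique positive solution of $t=v(x,t)$. Thus $T$ is a Nash function on $\varOmega$. It satisfies $|T-\rho|\le\rho/8$ and, by implicit differentiation, $|\nabla T|\le C\eps$.

Put $f(x)=u(x,T(x))$. This is a Nash function on $\varOmega$. It extends as $u(z,T(z))$ to the ball $|z-x_0|<ct_0/4$, where \eqref{u} gives \eqref{goal}. Finally, by \eqref{grad} and \eqref{u},
\[
|\nabla f|\le|\nabla_xu|+|\partial_tu|\,|\nabla T|\le1+C\eps .
\]
This completes the proof of Theorem \ref{approx}, and hence of Theorem \ref{main}. \qed

\section{Two applications}

In this section $W\subset\R^n$ is nonempty, closed and semialgebraic, and $d=d(\cdot,W)$. The first application is a Nash version of Whitney's extension theorem for Lipschitz functions.

\begin{thm}
Let $g:W\to\R$ be semialgebraic and $L$-Lipschitz, and let $0<\eps\le1$. Then $g$ has a semialgebraic $(1+\eps)L$-Lipschitz extension $F:\R^n\to\R$ which is Nash on $\R^n\setminus W$ and satisfies there
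\[
|D^\alpha F|\le C^{|\alpha|}\alpha!\,L(\eps d)^{1-|\alpha|}\qquad(\alpha\ne0),
\]
with $C$ universal.
\end{thm}

\begin{proof}
Extend $g$ to $\R^n$ by McShane's formula and apply Theorem \ref{approx} with $\rho=\eps d$. Put $F=f$ off $W$ and $F=g$ on $W$. Since $|F-g|\le\eps Ld$, the function $F$ is continuous. Any segment splits into finitely many points and intervals, each contained in $W$ or in its complement. On each of them $F$ is $(1+\eps)L$-Lipschitz.
\end{proof}

The second application makes \cite[Theorem 5.1]{KPV} uniform in $W$ and adds estimates of all orders.

\begin{thm}
Let $f$ be given by Theorem \ref{main} with $\eps=1/2$, and extend it by zero on $W$. For every $p\in\N$, the function $h=f^{p+1}$ is semialgebraic and of class $\mathcal C^p$ on $\R^n$, and $h^{-1}(0)=W$. On $\R^n\setminus W$ it is Nash and satisfies
\[
|D^\alpha h|\le2^{p+1}C^{|\alpha|}\alpha!\,d^{\,p+1-|\alpha|}\qquad(\alpha\in\N^n),
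\]
with $C$ universal.
\end{thm}

\begin{proof}
By \eqref{m1} and \eqref{m2}, the Taylor series of $f$ at $x\notin W$ converges on a complex ball of radius $c\,d(x)$, and its sum is bounded there by $2d(x)$. Cauchy's inequalities for $f^{p+1}$ give the estimate. For $|\alpha|<p$ it shows that $D^\alpha h$, extended by zero, is $O(d^2)$ near $W$, and hence has zero differential on $W$. For $|\alpha|=p$ it shows that $D^\alpha h$ tends to $0$ at $W$. So $h$ is of class $\mathcal C^p$.
\end{proof}

\section{Final remarks}

The power of $\eps$ in \eqref{m2} is optimal. Let $W=\{x_1=\pm1\}$, $k\ge2$ and $s=2^k\eps$, with $ks\le1/2$. Take the $k$-th difference along the $x_1$-axis at the points $-s,0,s,\dots,(k-1)s$. For $d=1-|x_1|$ it has modulus $2s$. If $|f-d|\le\eps d$, then for $f-d$ it has modulus at most $s$. Hence $|\partial_1^kf|\ge(2^k\eps)^{1-k}$ at some point where $d\ge1/2$.

For $n\ge2$, the factor $C^{|\alpha|}\alpha!$ cannot be replaced by $B_{|\alpha|}\alpha!$ with $B_k^{1/k}\to0$. Otherwise, for $W=\{0\}$, the function $f$ would extend to an entire function. But a function comparable to $|x|$ is not differentiable at the origin.

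The proof uses algebraicity in an essential way, through the polynomial $P$ of Lemma \ref{disc} and its complex roots. It therefore does not settle the corresponding problem in other o-minimal structures, which is discussed for finitely many derivatives in \cite[Section 6]{KPV}. The globally subanalytic case seems the natural one to consider next.

\begin{thebibliography}{99}

\bibitem{BN} G. Binyamini and D. Novikov, \emph{Complex cellular structures}, Ann. of Math. \textbf{190} (2019), 145--248.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. \textbf{20} (1961), 171--225.

\bibitem{Co} J. B. Conway, \emph{Functions of One Complex Variable I}, 2nd ed., Springer, 1978.

\bibitem{Ef} G. Efroymson, \emph{The extension theorem for Nash functions}, Lecture Notes in Math. \textbf{959}, Springer, 1982, 343--357.

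\bibitem{Fi} A. Fischer, \emph{Approximation of o-minimal maps satisfying a Lipschitz condition}, Ann. Pure Appl. Logic \textbf{165} (2014), 787--802.

\bibitem{KPV} B. Kocel-Cynk, W. Paw\l ucki and A. Valette, \emph{Semialgebraic Calder\'on--Zygmund theorem on regularization of the distance function}, Math. Ann. \textbf{390} (2024), 1863--1883; arXiv:2403.03135.

\bibitem{Ku} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, Lecture Notes in Math. \textbf{1524}, Springer, 1992, 316--322.

\bibitem{KP} K. Kurdyka and A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. \textbf{43} (2006), 137--177.

\bibitem{Li} G. M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. \textbf{117} (1985), 329--352.

\bibitem{Mo} T. Mostowski, \emph{Some properties of the ring of Nash functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 245--266.

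\bibitem{NVV} N. Nguyen, A. Valette and G. Valette, \emph{Inner Lipschitz approximation in o-minimal structures}, arXiv:2603.06443 (2026).

\bibitem{Pa} W. Paw\l ucki, \emph{Lipschitz cell decomposition in o-minimal structures. I}, Illinois J. Math. \textbf{52} (2008), 1045--1063.

\bibitem{Sh} M. Shiota, \emph{Approximation theorems for Nash mappings and Nash manifolds}, Trans. Amer. Math. Soc. \textbf{293} (1986), 319--337.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Va} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. \textbf{49} (2005), 953--979.

\end{thebibliography}

\end{document}
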